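# WARING'S PROBLEM FOR NONCOMMUTATIVE POLYNOMIALS ON INTEGER MATRICES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a polynomial of degree $D$ in noncommuting variables, with integer coefficients and no constant term. We show that for $n\ge 10^7D$ every element of the additive group generated by the values of $f$ on $M_n(\mathbb Z)$ is a sum of three values, and we determine this group. The number three cannot be lowered. Three values also suffice for large matrices over every commutative ring, provided the coefficients of $f$ generate the unit ideal. For $f=x^k$ over $\mathbb Z$, they suffice once $n$ is of the order of $\sqrt k$.

## 1. Introduction

Let $R$ be a commutative ring and $f\in R\langle x_1,\dots,x_d\rangle$ a polynomial in noncommuting variables. The *width* of $f$ on $M_n(R)$ is the least $m$ such that every element of the $R$-module spanned by the values $f(a_1,\dots,a_d)$, $a_i\in M_n(R)$, is a sum of $m$ values.

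Kanel-Belov, Kunyavskii and Plotkin [9] proposed this notion as the counterpart of the width of a word in a group. Every nontrivial word has width at most $2$ in all large finite simple groups [12], and at most $87$ in $\mathrm{SL}_n(\mathbb Z)$ for all large $n$ [2]. Waring's problem for polynomials asks for bounds of the same kind, independent of $f$. A recent survey is [5].

The known general results require an infinite field of scalars. Brešar [4] showed that, over a commutative algebra of characteristic $0$, every commutator is a sum of $7788$ differences of values, unless $f$ is an identity or a central polynomial. Brešar and Šemrl [6] found much smaller bounds over $\mathbb C$. The best result for large $n$ is due to Brešar and Volčič [7] and concerns algebraically closed fields of characteristic $0$. There every matrix of trace zero is a difference of two values, and every matrix in the span of the values is a linear combination of three.

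Over $\mathbb Z$, to our knowledge, such bounds were known only for special polynomials, notably powers. In response to questions of Newman [13], Vaserstein proved that three squares suffice for $n\ge2$ [15], and ten $k$-th powers for large $n$ [16]. Richman [14] obtained seven $k$-th powers for $n\ge k$. For $n<k$ there are criteria for being a sum of $k$-th powers [10].

We solve the problem for large integer matrices and arbitrary $f$ without constant term:

$$\text{the width of } f \text{ on } M_n(\mathbb Z) \text{ is at most } 3 \text{ whenever } n\ge 10^7\deg f .$$

This is Theorem 6.2. The bound on $n$ involves neither the coefficients nor the number of variables. Theorem 6.3 and Corollary 6.4 treat arbitrary commutative rings and noncommutative algebras. For $k$-th powers, Theorem 7.3 improves both the number of summands and the order of the size in Richman's theorem. We have not tried to optimize the numerical constants.

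The proofs in [6, 7] split a matrix into an upper and a lower triangular matrix, each similar to a value with distinct eigenvalues. We keep the idea of such a splitting, but eigenvalues with invertible differences are not available over $\mathbb Z$. Section 2 provides instead values that shift most of a basis. Sections 3 and 4 show that two such values can match all but a few blocks of a given matrix, and that a third can absorb the remaining blocks.

**1.1 Notation and conventions.** Rings are associative, with $1\ne0$. The ring of coefficients $\Lambda$ is commutative. Polynomials $f\in\Lambda\langle x_1,\dots,x_d\rangle$ are nonzero and have **no constant term**. We call $f$ *primitive* if its coefficients generate the unit ideal.

A *value of size $n$* over a $\Lambda$-algebra $R$ is a matrix $f(a)$ with $a\in M_n(R)^d$. Zero matrices are values. So are direct sums of values and matrices similar to values.

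The trace $\operatorname{tr}$ is the sum of the diagonal entries, also over noncommutative rings. Matrices act on columns. If $R^n=V_1\oplus\dots\oplus V_r$, the block $N_{ij}$ of a matrix $N$ maps $V_j$ to $V_i$.

**1.2 Example.** Two values do not suffice. Let $n$ be odd and suppose $X^2+Y^2=-I$ in $M_n(\mathbb R)$. Then $X^2$ has a real eigenvalue $\lambda$ whose generalized eigenspace has odd dimension. Both $X$ and $Y$ commute with $X^2$, so each has a real eigenvalue on this space. This gives $\lambda\ge0$ and $-1-\lambda\ge0$, which is impossible.

**1.3 Example.** The size must be large in terms of $f$. Fix $n$ and a prime $p$, and choose $k$ such that all $k$-th powers in the finite semigroup $M_n(\mathbb F_p)$ are idempotent. Their traces lie in $\{0,\dots,n\}$ modulo $p$. Hence $(p-1)E_{11}$ is not a sum of fewer than $(p-1)/n$ integral $k$-th powers.

## 2. Ladders

The following normal form is a partial version of the controller form of linear systems theory.

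**2.1 Definition.** A matrix $N\in M_n(R)$ is in *ladder form of length $r$ and width $c$* if $rc\le n$ and
$$Ne_j=e_{j+c}\qquad(1\le j\le (r-1)c).$$

Thus $N$ is similar to such a matrix if, for some $n\times c$ matrix $B$, the columns of $(B,NB,\dots,N^{r-1}B)$ extend to a basis. Deleting columns of $B$ gives any smaller width. If $N$ is in ladder form, so is $N\oplus N'$ for every square matrix $N'$.

**2.2 Lemma.** *Let $K$ be a field and let $f\in K\langle x_1,\dots,x_d\rangle$ have degree $e$. For every $m$, there is a value of $f$ in $M_m(K)$ with at most $e$ nonconstant invariant factors.*

*Proof.* We may assume $m>e$. It suffices to find a value $N$ and a basis $v_1,\dots,v_m$ over an extension of $K$ such that
$$Nv_j\in\gamma_jv_{j+e}+\langle v_1,\dots,v_{j+e-1}\rangle,\qquad \gamma_j\ne0\qquad(j\le m-e).\tag{1}$$
Then $v_1,\dots,v_e$ generate the whole space under $N$, and invariant factors are unchanged by field extension.

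Let $f_{i_1\dots i_e}$ be the coefficient of $x_{i_1}\cdots x_{i_e}$, and consider the nonzero multilinear form
$$\varphi(y_1,\dots,y_e)=\sum f_{i_1\dots i_e}\,y_{1,i_1}\cdots y_{e,i_e}.$$

If $K$ is infinite, we use the staircase substitution of PI-theory: $a_iv_j=w_{j,i}v_{j+1}$ for $j<m$, and $a_iv_m=0$. Then $\gamma_j=\varphi(w_{j+e-1},\dots,w_j)$. These nonzero polynomials in the $w_{j,i}$ can be given nonzero values simultaneously.

If $K=\mathbb F_q$, identify $K^m$ with $E=\mathbb F_{q^m}$ and put $a_i(z)=\alpha_iz^q$, with $\alpha_i\in E$. Then $f(a)$ is a map $z\mapsto\sum_{k=1}^e\beta_kz^{q^k}$, where
$$\beta_e=\sum f_{i_1\dots i_e}\,\alpha_{i_1}\alpha_{i_2}^q\cdots\alpha_{i_e}^{q^{e-1}}.$$
By uniqueness of expansions in base $q$, different words give different monomials. So $\beta_e$ is a nonzero polynomial in the $\alpha_i$, of degree less than $q^m$, and we can choose the $\alpha_i$ with $\beta_e\ne0$. In the basis of primitive idempotents of $E\otimes_K\overline K$, the Frobenius map of $E$ is a cyclic permutation. Multiplication by $\beta_k$ is diagonal in this basis, and invertible for $k=e$. This gives (1). ∎

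**2.3 Notation.** For primitive $f$ over $\Lambda$, let $\nu(f)$ be the least $\nu\ge1$ with the following property: for every maximal ideal $M$ and every $m$, some value of $f$ in $M_m(\Lambda/M)$ has at most $\nu$ nonconstant invariant factors. Lemma 2.2 gives $\nu(f)\le\deg f$.

Let $f^*$ arise from $f$ by reversing all words. Over a commutative ring, the values of $f^*$ are the transposes of the values of $f$. Hence $\nu(f^*)=\nu(f)$.

The Chinese remainder theorem controls only finitely many maximal ideals at a time. To control all of them, we combine several values which fail at different places.

**2.4 Proposition.** *Let $\Lambda$ be Noetherian of Krull dimension at most $\delta$, let $f$ be primitive, and put $\nu=\nu(f)$. For all integers $r,L\ge2$ and $\mu\ge1$, there is a value of $f$ over $\Lambda$, of size $L^\delta r(\mu+\nu)$, in ladder form of length $r$ and width $(L-1)^\delta\mu$.*

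*Proof.* Put $m_j=L^jr(\mu+\nu)$ and $\mu_j=(L-1)^j\mu$. A *pair of level $j$* consists of a value $N$ of size $m_j$ and an $m_j\times\mu_j$ matrix $B$, both over $\Lambda$. Call it *good* at a prime if
$$\mathcal K=(B,NB,\dots,N^{r-1}B)$$
has independent columns over the residue field. The primes where a pair is not good form a closed set. We claim that for every closed $Z\subseteq\operatorname{Spec}\Lambda$ of dimension at most $j$, some pair of level $j$ is good on all of $Z$.

For $j=0$, the set $Z$ consists of finitely many maximal ideals. Over each residue field, choose a value of size $m_0$ whose space is a direct sum of at most $\nu$ cyclic subspaces. A cyclic subspace of dimension $m$ contains $\lfloor m/r\rfloor$ jointly independent chains $v,Nv,\dots,N^{r-1}v$. Altogether there are at least $m_0/r-\nu=\mu$ chains, which gives a good pair over that field. Now lift the arguments of $f$ and the matrices $B$ by the Chinese remainder theorem.

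Let $j\ge1$. Choose a finite set $F\subseteq Z$ of maximal ideals meeting every irreducible component of $Z$. We choose pairs $(N_i,B_i)$ of level $j-1$ successively for $i=1,\dots,L$, writing $Z_i$ for the set of primes in $Z$ where the $i$-th pair is not good. The $i$-th pair is required to be good on
$$F\cup Z_1\cup\dots\cup Z_{i-1}.$$
This is possible by induction: each earlier $Z_l$ misses $F$, so it contains no component of $Z$ and has dimension at most $j-1$. By construction the $Z_i$ are pairwise disjoint.

Put $N=\bigoplus N_i$ and $B=(\bigoplus B_i)\,\iota$, where
$$\iota(w_1,\dots,w_{L-1})=(w_1,\dots,w_{L-1},-w_1-\dots-w_{L-1}),\qquad w_i\in\Lambda^{\mu_{j-1}}.$$
Suppose $\sum_{k<r}N^kBv_k=0$ over the residue field of a prime in $Z$. If the $i$-th pair is good there, the $i$-th component of every $\iota(v_k)$ vanishes. This applies to all $i$ with at most one exception. Since the components of $\iota(v_k)$ have sum zero, all $v_k$ vanish. The claim follows.

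Take $Z=\operatorname{Spec}\Lambda$ and $j=\delta$. The maximal minors of $\mathcal K$ generate the unit ideal, so $\mathcal K$ is left invertible. Its cokernel is stably free, of rank $m_\delta-r\mu_\delta\ge L^\delta r\nu>\delta$. By Bass's cancellation theorem [3], a stably free $\Lambda$-module of rank greater than $\dim\Lambda$ is free. So the columns of $\mathcal K$ extend to a basis. ∎

## 3. Three lemmas on block matrices

In this section and the next, $R$ is any ring. The blocks $N_{i,i+w}$ form the *$w$-th diagonal* of a block matrix $N$. We call $N$ *Hessenberg* if its diagonals with $w<-1$ vanish. The first lemma is a block version of the usual reduction of a Hessenberg matrix to companion form.

**3.1 Lemma.** *Let $N$ be Hessenberg with $r$ block rows, and put $s_i=N_{i+1,i}$. Let $0\le w<r$ and $1\le p\le r-w$. Suppose that $s_{i+w}$ is left invertible for $1\le i<p$, and that $s_{i-1}$ is right invertible for $p<i\le r-w$. Then a conjugation can give arbitrary values to all blocks of the $w$-th diagonal other than $N_{p,p+w}$, without changing the lower diagonals.*

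*Proof.* Let $T$ have blocks $T_i$ in the positions $(i,i+w+1)$ and zeros elsewhere. Then
$$(1+T)N(1+T)^{-1}=N+[T,N](1+T)^{-1}.$$
The diagonals below the $w$-th are unchanged, and $N_{i,i+w}$ changes by
$$T_is_{i+w}-s_{i-1}T_{i-1}\qquad(T_0=T_{r-w}=0).\tag{2}$$
Solve the equations with $i<p$ successively for $T_1,\dots,T_{p-1}$. Solve those with $i>p$ successively for $T_{r-w-1},\dots,T_p$. ∎

We call $(p,p+w)$ the *exceptional position*. The lemma will be applied for increasing $w$ in two situations.

- **(a)** If $s_1,\dots,s_{r-2}$ are invertible and $s_{r-1}$ is left invertible, any exceptional position is allowed for $w\ge1$. For $w=0$, the position $(r,r)$ is allowed.
- **(b)** If all $s_i$ are right invertible, all exceptional positions may be taken in the first block row.

A matrix in ladder form satisfies (a), for the block sizes $c,\dots,c,n-(r-1)c$.

**3.2 Lemma.** *Let $N\in M_h(R)$ be in ladder form of length $4$ and width $\omega$, with blocks $R^h=U_1\oplus U_2\oplus U_3\oplus U_4$. For every $G\in M_\omega(R)$ there is $Y\in M_h(R)$ with $Y_{22}=G$, $\operatorname{tr}Y=\operatorname{tr}N$, and the following property. Whenever $\Gamma\in M_\omega(R)$ satisfies $\Gamma^2=G\Gamma=0$, and $C:R^m\to R^h$ has image in $U_2$, the matrix*
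$$\begin{pmatrix}Y+\operatorname{diag}(0,\Gamma,-\Gamma,0)&C\\0&0\end{pmatrix}$$
*is similar to $N\oplus0_m$.*

*Proof.* Apply (a) with exceptional positions $(4,4)$, $(2,3)$, $(2,4)$ and $(1,4)$. It shows that $N$ is similar to a matrix
$$Y=\begin{pmatrix}0&0&0&*\\ I&G&*&*\\ 0&I&0&0\\ 0&0&*&*\end{pmatrix}.$$
By (2) the trace is unchanged, since the entries of the $s_i$ are $0$ and $1$.

Let $S$ have $\Gamma$ in position $(2,3)$ and zeros elsewhere. As $(G+\Gamma)\Gamma=0$,
$$Y':=(1+S)Y(1-S)=Y+\operatorname{diag}(0,\Gamma,-\Gamma,0).$$
The first block column shows that $Y'$ maps $U_1$ isomorphically onto $U_2$. Hence $C=Y'T$ for some $T$, and
$$\begin{pmatrix}I&-T\\0&I\end{pmatrix}\begin{pmatrix}Y'&0\\0&0\end{pmatrix}\begin{pmatrix}I&T\\0&I\end{pmatrix}=\begin{pmatrix}Y'&C\\0&0\end{pmatrix}.\qquad∎$$

**3.3 Lemma.** *Let $c\ge2$. If $Q\in M_c(R)$ has the same trace as a sum of two commutators in $M_c(R)$, then $Q$ is a sum of eight commutators $[T,t]$ with $T\in M_c(R)$ and $t\in\mathrm{GL}_c(R)$.*

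*Proof.* For $c\ge2$, every element of $M_c(R)$ is a sum of three invertible matrices, by a theorem of Henriksen [8]. So the two given commutators account for six terms, and a matrix of trace zero remains.

For $J=\sum E_{a+1,a}$ we have $[J,E_{ab}]=E_{a+1,b}-E_{a,b-1}$, where matrix units with an index out of range are zero. It follows that the image of the $R$-linear map $T\mapsto[T,1+J]$ contains all lower triangular matrices of trace zero. In the same way, $1+J^{\mathsf T}$ gives all strictly upper triangular matrices. ∎

## 4. Sums of three similarity classes

**4.1 Hypotheses for this section.** Let $c\ge2$ and $c\le b\le2c$, and put $n=b+100c$ and $h=b+48c$.

1. $N_1,N_2\in M_n(R)$, and both $N_1$ and $N_2^{\mathsf T}$ are in ladder form of length $101$ and width $c$.
2. $N_3\in M_h(R)$ is in ladder form of length $4$ and width $b+3c$.

**4.2 Notation.** Write $R^n=V_1\oplus\dots\oplus V_{101}$, where $V_1$ has rank $b$ and the other blocks have rank $c$. Put
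$$H=V_1\oplus V_2\oplus(V_6\oplus V_8\oplus\dots\oplus V_{96})\oplus V_{101},$$
and let $H^c$ be the sum of the remaining blocks. The rank of $H$ is $h$.

We distribute the basis vectors of $H$ among the four blocks $U_i$ of $N_3$ as follows:
$$U_2=W_0\oplus W_1,\qquad W_0=V_{96}\oplus V_{101},\qquad W_1=V_1\oplus V_2,$$
$$U_3=P_0\oplus P_1,\qquad P_0=V_6\oplus V_8,\qquad P_1\subseteq V_{10}\oplus V_{12}\oplus V_{14}.$$
Here $P_1$ has rank $b+c$. The bases are ordered so that $P_i$ corresponds to $W_i$. The other basis vectors are divided in any way between $U_1$ and $U_4$.

**4.3 Theorem.** *Assume 4.1. Let $A\in M_n(R)$, and suppose that $\operatorname{tr}A-\sum_i\operatorname{tr}N_i$ is a sum of at most $c$ commutators of $R$. Then $A$ is a sum of three matrices similar to $N_1$, $N_2$ and $N_3\oplus0$, respectively.*

*Proof.* Reversing the order of the blocks turns $N_1$ and $N_2$ into matrices $X$ and $X'$ on $V_1\oplus\dots\oplus V_{101}$. Outside its first block column, the only nonzero blocks of $X$ are
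$$X_{12}=\begin{pmatrix}I\\0\end{pmatrix},\qquad X_{i,i+1}=I\quad(i\ge2).$$
Outside its first block row, the only nonzero blocks of $X'$ are
$$X'_{21}=(I\ \ 0),\qquad X'_{i+1,i}=I\quad(i\ge2).$$
We shall conjugate $A$, $X$ and $X'$ several times without changing their names.

*Step 1: preparing $A$.* Put $S=I-A_{99,101}$. Conjugate $A$ by the elementary block matrix with $S$ in position $(99,100)$. This adds $SA_{100,101}$ to $A_{99,101}$ and leaves $A_{100,101}$ unchanged. So now
$$A_{99,101}-S(A_{100,101}-I)=I.\tag{3}$$
The trace has changed by $\operatorname{tr}[S,A_{100,99}]$. A sum of $c$ commutators of $R$ is the trace of a commutator of two diagonal $c\times c$ matrices. Therefore $\operatorname{tr}A-\sum\operatorname{tr}N_i$ is now the trace of a sum of two commutators in $M_c(R)$.

*Step 2: the main diagonal.* Let $G\in\operatorname{End}(U_2)$ have the block $A_{11}-X_{11}-X'_{11}$ on $V_1$ and zeros elsewhere. Let $Y$ be the matrix on $H$ that Lemma 3.2 gives for $N_3$ and $G$, extended by zero on $H^c$. The $c\times c$ matrix
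$$Q=\sum_{i\ge2}(A-Y)_{ii}$$
has trace $\operatorname{tr}A-\sum\operatorname{tr}N_i$. By Lemma 3.3, $Q=\sum_{i=2}^9[T_i,t_i]$ with invertible $t_i$.

Conjugate $X$ by a block diagonal matrix, equal to the identity on $V_1\oplus V_2$, so that $X_{i,i+1}=t_i$ for $2\le i\le9$ and the other superdiagonal blocks are unchanged. The diagonal blocks are unchanged too. Next conjugate by $1+T$, where $T$ has the blocks $T_i$ in the positions $(i+1,i)$ for $2\le i\le9$. As in (2), this adds $T_it_i$ to $X_{i+1,i+1}$ and $-t_iT_i$ to $X_{ii}$, and changes nothing above the diagonal. Consequently
$$(A-X-Y)_{11}=X'_{11},\qquad\sum_{i\ge2}(A-X-Y)_{ii}=0.\tag{4}$$

*Step 3: the lower triangle.* With its blocks read in reverse order, $X$ is in situation (a) of Lemma 3.1. For $1\le j\le100$, choose on the diagonal through $(101,j)$ the exceptional position
$$(96,\,j-5)\quad\text{if } j\in\{6,8,\dots,96\},\qquad(101,\,j)\quad\text{otherwise}.$$
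Each exceptional position has its rows in $W_0$, and its columns in $W_1$ or in $H^c$.

Conjugate $X$ so that $A-X-Y-X'$ vanishes at all other positions below the main diagonal. The blocks of $X$ on and above the main diagonal are unchanged. The strictly lower block triangular part of $A-X-Y-X'$ is then $\Gamma+C_1$, where
$$\Gamma:W_1\to W_0,\qquad C_1:H^c\to W_0 .$$
As an endomorphism of $U_2$, the map $\Gamma$ satisfies $\Gamma^2=G\Gamma=0$.

Let $\widetilde\Gamma:P_1\to P_0$ be the copy of $\Gamma$ on $U_3$. It lies strictly *above* the main diagonal, because the blocks of $P_0$ precede those of $P_1$. Put
$$Y_1=Y+\Gamma-\widetilde\Gamma+C_1,\qquad Z=A-X-Y_1 .$$
Then $Z$ agrees with $X'$ below the main diagonal, and in particular is Hessenberg. By (4),
$$Z_{11}=X'_{11},\qquad\sum_{i\ge2}Z_{ii}=0.\tag{5}$$
The block rows $99$ and $100$ of $Y_1$ vanish, while $X_{99,101}=0$ and $X_{100,101}=I$. So (3) becomes
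$$Z_{99,101}-SZ_{100,101}=I.\tag{6}$$

*Step 4: the upper triangle.* By situation (b) of Lemma 3.1, we can conjugate $X'$ so that it agrees with $Z$ outside the first block row.

We can do this without changing $X'_{11}$. Indeed, for $w=0$ the required changes in the positions $(i,i)$, $i\ge2$, are the $Z_{ii}$. Since their sum is zero, they are obtained from (2) with $T_1=0$ and $T_i=Z_{22}+\dots+Z_{ii}$. By (5), the difference
$$\rho=Z-X'$$
therefore has image in $V_1$ and vanishes on $V_1$.

*Step 5: removing the error on $H$.* Let $H'$ be the sum of the blocks of $H$ other than $V_1$. Define $\lambda:R^n\to H'$ by
$$\lambda(v)_j=v_{j+1}\quad(j=2,6,8,\dots,96),\qquad\lambda(v)_{101}=v_{99}-Sv_{100}.$$
It vanishes on $H$. Hence $\lambda X'=\lambda Z$, and this map vanishes on $V_1$, because $ZV_1\subseteq W_1$. On $H'$ it is block upper triangular with identity blocks on the diagonal. This follows from the Hessenberg shape of $Z$, from $Z_{j+1,j}=I$ for $j\ge2$, and from (6). We may therefore define
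$$U=\rho\circ(\lambda X'|_{H'})^{-1}\circ\lambda .$$
This map has image in $V_1$, vanishes on $H$, and satisfies $UX'=\rho$ on $H$. In particular $U^2=0$.

Put $X''=(1+U)X'(1-U)$. Then
$$C_2:=Z-X''=(\rho-UX')+X'U+UX'U$$
vanishes on $H$ and has image in $V_1+X'V_1\subseteq W_1$. Finally,
$$A=X+X''+\bigl(Y+\Gamma-\widetilde\Gamma+C_1+C_2\bigr).$$
The first two summands are similar to $N_1$ and $N_2$. Since $C_1+C_2$ vanishes on $H$ and maps $H^c$ into $U_2$, Lemma 3.2 shows that the third is similar to $N_3\oplus0$. ∎

## 5. Traces of values

Let $R$ be commutative, and let $f\in R\langle x_1,\dots,x_d\rangle$ have degree $D$ and $\sigma$ monomials. We show that every trace of a value already occurs in small size.

**5.1 Notation.** Let $\mathcal T_R(f)$ be the set of traces of values of $f$ over $R$, of all sizes.

Let $u$ run through representatives, up to rotation, of the nonempty words that are not proper powers. Let $g_{u,k}$ be the sum of the coefficients of $f$ at the distinct rotations of $u^k$, and put $g_u(t)=\sum_kg_{u,k}t^k$. At most $\sigma$ of the $g_u$ are nonzero, and
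$$\operatorname{tr}f(a)=\sum_u\operatorname{tr}g_u(u(a)).\tag{7}$$
For $R=\mathbb Z$, define
$$\tau(f)=\gcd_{u,\ j\ge1}\Bigl(j\sum_{k:\ j\mid k}g_{u,k}\Bigr),$$
with $\tau(f)=0$ if all these numbers vanish.

**5.2 Lemma.** *The set $\mathcal T_R(f)$ is an additive subgroup of $R$. Each of its elements is the trace of a value of size $\sigma D$.*

*Proof.* Fix $u$ with $g_u\ne0$, and let $e=\deg g_u$. Let $\mathcal G_u$ be the set of all $\operatorname{tr}g_u(B)$, for square matrices $B$ of any size. We use Newton's identities, in the form familiar from the ghost components of Witt vectors:
$$\sum_{k\ge1}\operatorname{tr}(B^k)z^k=-zP'(z)/P(z),\qquad P(z)=\det(1-zB).\tag{8}$$
They express $\operatorname{tr}g_u(B)$ as the image of $P$ under a homomorphism to $(R,+)$ from the multiplicative group of polynomials with constant term $1$ modulo $z^{e+1}$. Every element of this group is $\det(1-zB)$ for a companion matrix $B$ of size $e$. So $\mathcal G_u$ is a group, and matrices of size $e$ give all its elements.

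Let $u=x_{i_1}\cdots x_{i_\ell}$ and $B\in M_e(R)$. Define $a_i\in M_\ell(M_e(R))$ as follows. The block $(j,j+1)$ of $a_{i_j}$ is $I$ for $j<\ell$, the block $(\ell,1)$ of $a_{i_\ell}$ is $B$, and all other blocks vanish.

A word evaluated at $a$ has zero diagonal unless it is a rotation of some $u^k$. In that case its trace is $\operatorname{tr}B^k$, since the $\ell$ rotations of $u$ are distinct. Thus $\operatorname{tr}f(a)=\operatorname{tr}g_u(B)$, and the size is $\ell e\le D$.

Taking direct sums and using (7), we obtain $\mathcal T_R(f)=\sum_u\mathcal G_u$ and the bound on the size. ∎

**5.3 Lemma.** *We have $\mathcal T_{\mathbb Z}(f)=\tau(f)\mathbb Z$. Each element of this group is the trace of a value of size $2D$.*

*Proof.* Over $\mathbb Z$, the multiplicative group in the preceding proof is generated by the polynomials $1-z^j$. For $P=1-z^j$, formula (8) gives $\operatorname{tr}B^k=j$ if $j\mid k$, and $0$ otherwise. This proves the first assertion.

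For the second we may assume that some $\mathcal G_u$ equals $m\mathbb Z$ with $m\ge1$. Let $t\in\mathcal T_{\mathbb Z}(f)$, and let $q$ be a prime power exactly dividing $m$. The subgroups of $\mathbb Z/q$ form a chain, so $t$ is congruent modulo $q$ to an element of a single $\mathcal G_{u'}$. Hence $t\equiv\operatorname{tr}f(a_q)\pmod q$ for a tuple $a_q$ of size $D$.

The Chinese remainder theorem gives one tuple $a$ of size $D$ with $t-\operatorname{tr}f(a)\in m\mathbb Z=\mathcal G_u$. This difference is the trace of a second value of size $D$. ∎

## 6. Sums of three values

For $\delta\ge1$ put $C_\delta=203^2(204\delta)^\delta$. Note that $C_1<10^7$.

**6.1 Proposition.** *Let $\Lambda$ be Noetherian of dimension at most $\delta$, where $\delta\ge1$. Let $f$ be primitive over $\Lambda$, and let $n\ge C_\delta\,\nu(f)$. There is $\theta\in\mathcal T_\Lambda(f)$ with the following property.*

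*Let $R$ be a $\Lambda$-algebra, $A\in M_n(R)$, and $N$ a value of $f$ over $R$ of size at most $n/4$. If $\operatorname{tr}A-\theta-\operatorname{tr}N$ is a sum of at most $n/102$ commutators of $R$, then $A$ is a sum of three values of $f$.*

*Proof.* Put $c=\lceil n/102\rceil$ and $b=n-100c$. Then $c\le b\le2c$, because $n\ge101\cdot102$.

Let $L=204\delta$ and $\nu=\nu(f)$. Bernoulli's inequality gives $(L/(L-1))^\delta\le204/203$. Apply Proposition 2.4 with $\mu=\lceil w/(L-1)^\delta\rceil$. It gives a value in ladder form of length $r$ and width $w$, of size at most
$$r\Bigl(\frac{204}{203}\,w+2\nu L^\delta\Bigr).$$

For $r=101$ and $w=c$, this size is at most
$$\frac{202}{203}\,n+102+202\,\nu L^\delta\le n.$$
Adding a zero block gives a value $N_1$ as in 4.1. The same construction for $f^*$, followed by transposition, gives $N_2$.

For $r=4$ and $w=b+3c\le5c$, we obtain a value $N_0$ of size at most $21c$, since $c\ge400\,\nu L^\delta$. Put
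$$\theta=\operatorname{tr}N_0+\operatorname{tr}N_1+\operatorname{tr}N_2 .$$

Now map these matrices to $R$. Since $21c+n/4\le47c<b+48c$, we can form the value $N_3=N_0\oplus N\oplus0$ of size $b+48c$. Theorem 4.3 applies. ∎

**6.2 Theorem.** *Let $f\in\mathbb Z\langle x_1,\dots,x_d\rangle$ have degree $D$ and no constant term. Let $\kappa$ be the greatest common divisor of its coefficients, and let $n\ge10^7D$. The following are equivalent for $A\in M_n(\mathbb Z)$:*

1. *$A$ lies in the additive group generated by the values of $f$;*
2. *$A\in\kappa M_n(\mathbb Z)$ and $\operatorname{tr}A\in\tau(f)\mathbb Z$;*
3. *$A$ is a sum of three values of $f$.*

*Proof.* Clearly (3) implies (1), and (1) implies (2) by Lemma 5.3.

Assume (2). Dividing $f$ and $A$ by $\kappa$, we may suppose that $f$ is primitive. Then $\nu(f)\le D$, and Proposition 6.1 applies with $\delta=1$. By Lemma 5.3, $\operatorname{tr}A-\theta$ is the trace of a value of size $2D\le n/4$. This gives (3). ∎

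Example 1.2 shows that three cannot be replaced by two. The linear dependence on $D$ is also necessary for this equivalence. By the Amitsur–Levitzki theorem, the standard polynomial of degree $2n$ vanishes on $M_n(\mathbb Z)$, although it is primitive.

**6.3 Theorem.** *Let $R$ be any commutative ring. Let $f\in R\langle x_1,\dots,x_d\rangle$ be primitive and without constant term, of degree $D$ and with $\sigma$ monomials. For $n\ge C_{2\sigma+1}D$, the sums of three values of $f$ on $M_n(R)$ are exactly the matrices with trace in $\mathcal T_R(f)$. In particular, they form the additive group generated by the values.*

*Proof.* Write $1$ as an $R$-linear combination of the coefficients of $f$. The coefficients and their multipliers generate a Noetherian subring $\Lambda$ of dimension at most $2\sigma+1$, over which $f$ is primitive.

Take $\theta$ from Proposition 6.1. If $\operatorname{tr}A\in\mathcal T_R(f)$, then by Lemma 5.2, $\operatorname{tr}A-\theta$ is the trace of a value of size $\sigma D\le n/4$. So $A$ is a sum of three values. The remaining assertions hold because $\mathcal T_R(f)$ is a group. ∎

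**6.4 Corollary.** *Let $\Lambda$ be a field or a Dedekind domain. Let $f$ be primitive over $\Lambda$, of degree $D$ and with $\sigma$ monomials, and let $n\ge\max(10^7,4\sigma)\,D$. For $\Lambda=\mathbb Z$, it is enough that $n\ge10^7D$. Let $R$ be any $\Lambda$-algebra. Then every matrix in $M_n(R)$ whose trace is a sum of at most $n/102$ commutators is a sum of three values of $f$.*

*Proof.* By Lemma 5.2 or 5.3, $-\theta$ is the trace of a value over $\Lambda$ of size at most $n/4$. Use this value as $N$ in Proposition 6.1. ∎

**6.5 Remark.** Let $\Delta$ be a finite-dimensional division algebra over a field $\Lambda$. Amitsur and Rowen [1] proved that every sum of commutators in $\Delta$ is a sum of two. So, for $n$ as in Corollary 6.4, every sum of commutators in $M_n(\Delta)$ is a sum of three values of $f$. The bound on $n$ is independent of $\Delta$ and of the characteristic. This treats, for large $n$, the extension to simple algebras asked for in [5]. It says nothing about division algebras themselves.

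## 7. Sums of powers of integer matrices

For $f=x^k$, both $\nu(f)$ and the size needed to realize all traces are much smaller than the degree. Throughout this section $k\ge2$ and $\Lambda=\mathbb Z$.

**7.1 Lemma.** *We have $\nu(x^k)\le2\log_2k$.*

*Proof.* Sizes $m\le2\log_2k$ need no argument. Let $m>2\log_2k$, let $p$ be prime, and let $\alpha$ generate $\mathbb F_{p^m}^\times$. If $\alpha^k$ lay in a proper subfield $\mathbb F_{p^{m'}}$, then $k$ would be divisible by
$$\frac{p^m-1}{p^{m'}-1}>p^{m/2}>k .$$
So multiplication by $\alpha^k$ has irreducible characteristic polynomial over $\mathbb F_p$, and hence only one nonconstant invariant factor. ∎

We use the following case of the bound of Kumar, Helleseth and Calderbank [11]. Let $\Xi$ be the set of the $p^m$ Teichmüller elements in the Galois ring of degree $m$ over $\mathbb Z/p^e$, and let $\operatorname{Tr}$ be the trace to $\mathbb Z/p^e$. If $k'\ge1$ is prime to $p$ and $\psi$ is a nontrivial additive character of $\mathbb Z/p^e$, then
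$$\Bigl|\sum_{\xi\in\Xi}\psi(\operatorname{Tr}\xi^{k'})\Bigr|\le(p^{e-1}k'-1)\,p^{m/2}.\tag{9}$$

**7.2 Lemma.** *Every integer is the trace of the $k$-th power of an integer matrix of size at most $8\sqrt k+\lceil4\log_2k\rceil$.*

*Proof.* We first realize every multiple $kt$ in size at most $8\sqrt k$. By (8), it suffices to find $P\in1+z\mathbb Z[z]$ of degree at most $8\sqrt k$ such that the coefficient of $z^k$ in $-\log P$ is $t$. For $k<64$, take $P=1-tz^k$.

Let $k\ge64$. By Bertrand's postulate there are two primes in $(\sqrt k,4\sqrt k]$. At least one of them, say $\ell$, does not divide $k$. Choose $a\equiv k\pmod\ell$ with $\ell<a<2\ell$, so that $a<8\sqrt k\le k$. Every solution of $ai+\ell j=k$ in nonnegative integers has $i\equiv1\pmod\ell$. Since $a\ell>k$, there is exactly one solution, and it has $i=1$. Hence $P=1-tz^a-z^\ell$ has the required property.

Next we realize every residue modulo $k$ in size $m=\lceil4\log_2k\rceil$. Write $k=p^ek'$ with $p$ prime, $e\ge1$ and $p\nmid k'$. By (9) and the orthogonality of characters, each residue modulo $p^e$ equals $\operatorname{Tr}\xi^{k'}$ for at least
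$$p^{-e}\bigl(p^m-p^{2e-1}k'\,p^{m/2}\bigr)$$
elements $\xi\in\Xi$. This number is positive, because $p^{2e-1}k'<k^2\le p^{m/2}$.

The $p$-th power map permutes $\Xi$, so each residue is also of the form $\operatorname{Tr}\xi^k$. That is the trace of the $k$-th power of the matrix of multiplication by $\xi$, which lies in $M_m(\mathbb Z/p^e)$. The Chinese remainder theorem combines the prime divisors of $k$.

A direct sum of matrices from the two constructions gives any prescribed integer. ∎

**7.3 Theorem.** *If $n\ge32\sqrt k+2\cdot10^7\log_2k$, then every matrix in $M_n(\mathbb Z)$ is a sum of three $k$-th powers of integer matrices.*

*Proof.* Lemma 7.1 gives $n\ge C_1\nu(x^k)$. By Lemma 7.2, the integer $\operatorname{tr}A-\theta$ is the trace of a $k$-th power of size at most $n/4$. Apply Proposition 6.1. ∎
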